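\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Orbital sums on acylindrically\\ and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
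Let $\Gamma$ be a countable group acting acylindrically on a hyperbolic space. We prove that the sum over any conjugacy class of large enough translation length extends to a continuous trace on a holomorphically closed subalgebra of $C^*_r\Gamma$, and that this trace vanishes on $K$-theory. An example shows that the condition on the translation length cannot be dropped. For relatively hyperbolic groups, we obtain the extension for every class that meets the peripheral subgroups in sets of polynomial growth. This generalises Puschnigg's theorem for hyperbolic groups. As a consequence, Lott's delocalised eta invariants of invertible Dirac operators converge at all these classes. We do not assume rapid decay, exactness or the Baum--Connes conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group, and $C\subset\Gamma$ a conjugacy class. The \emph{orbital sum}, or delocalised trace,
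\[
\tau_C(a)=\sum_{h\in C}a(h)
\]
is a trace on the group algebra $\C\Gamma$. Its values on equivariant indices are given by a fixed point formula \cite{WW}, and its values on heat operators define Lott's delocalised $L^2$-invariants \cite{Lott}. It is usually unbounded for the norm of the reduced $C^*$-algebra $C^*_r\Gamma$. To pair it with $K_0(C^*_r\Gamma)$, or to control it by a spectral gap, one needs a holomorphically closed subalgebra of $C^*_r\Gamma$ on which the sum converges. We call $C$ \emph{tempered} if there is one (Definition \ref{def tempered}). The model is Harish-Chandra's theorem that semisimple orbital integrals converge on the Schwartz algebra of a semisimple Lie group \cite{HC}.

For discrete groups, the problem of deciding which classes are tempered goes back to Lott's question of when his invariants converge. Classes of polynomial growth are tempered; see Xie and Yu \cite{XY}, who use the algebra of Connes and Moscovici \cite{CM}. Puschnigg \cite{Puschnigg} proved that all orbital sums on a word hyperbolic group extend, and deduced the convergence of delocalised eta invariants of invertible operators for such groups. For general groups, Chen, Wang, Xie and Yu \cite{CWXY} obtained convergence when the spectral gap is large compared to the growth rate of $C$. Without a gap, Piazza and Schick \cite{PS} found an example of divergence. We are not aware of earlier published results for classes of exponential growth in general relatively hyperbolic or acylindrically hyperbolic groups.

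In this paper, we solve the problem for the long classes of any group that acts acylindrically on a hyperbolic space. Theorem \ref{thm long} states that every class whose translation length exceeds a constant of the action is tempered, and that $\tau_C$ is then zero on $K_0(C^*_r\Gamma)$. The second statement is a Selberg principle, in the sense of \cite{BB, JV}. Groups with non-elementary acylindrical actions include $\Out(F_n)$ for $n\geq2$, most mapping class groups, and all free products $G*\Z$ with $G$ nontrivial; see \cite{Osin}. By the last example and \cite{OpenAI}, the Baum--Connes assembly map need not be surjective for such groups. So the vanishing cannot be deduced from an index theorem. Theorem \ref{thm long} leads to
\begin{itemize}
\item temperedness for high powers of WPD elements, and for random elements (Corollary \ref{cor WPD});
\item a bound by the spectral radius for the probability that a random walk lies in $C$ (Corollary \ref{cor walk});
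\item convergence of delocalised eta invariants in the presence of an arbitrarily small spectral gap (Corollary \ref{cor eta});
\item convergence without a gap, if the heat trace decays at a fixed polynomial rate (Proposition \ref{prop no gap}).
\end{itemize}

Theorem \ref{thm long} says nothing about elliptic classes and short loxodromic ones. In Subsection \ref{sec example}, we see that both kinds can fail to be tempered. The situation is better for relatively hyperbolic groups. Theorem \ref{thm rel} states that a class in such a group is tempered as soon as its intersections with the peripheral subgroups have polynomial growth. This covers all non-peripheral classes, including those of finite order, whatever the peripheral subgroups are. If these subgroups are virtually nilpotent, as for lattices in simple Lie groups of real rank one with finite centre, then it covers all classes.

The proof of Theorem \ref{thm long} cuts $\Gamma$ into slabs transverse to the axis of an element of $C$. The orbital sum is then a finite sum of operator traces of off-diagonal blocks. Acylindricity and translation invariance imply that a block which jumps over one slab is Hilbert--Schmidt. A commutator identity, which is preserved by taking inverses, writes a block which jumps over four slabs in terms of products of two such operators.

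Several ingredients have precedents. Smooth subalgebras are built from derivations in \cite{CM}. Counting translates of a geodesic segment is the basic tool in \cite{BFuj}. Hilbert--Schmidt estimates for blocks between separated subsets of a hyperbolic group appear in recent work of Bunina, Miasnikov and Muliarchyk on the Atiyah conjecture \cite{BMM}. The Schatten class commutators with boundary functions in Section \ref{sec rel} are in the tradition of \cite{Connes, EN}.

\section{Preliminaries}

We let $C^*_r\Gamma$ act on $\ell^2(\Gamma)$ by the matrices $a(x,y)=a(x^{-1}y)$. These commute with the left translations $\lambda_g$, for $g\in\Gamma$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. For a trace class operator $T$ and $h\in\Gamma$, we have
\begin{equation}\label{eq diag}
\sum_{x\in\Gamma}|T(x,hx)|\leq\|T\|_1 .
\end{equation}
The letter $c$ denotes positive constants that may change from line to line.

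\subsection{Tempered classes}

A subalgebra of $C^*_r\Gamma$ is \emph{inverse closed} if it contains the inverse of each of its elements that is invertible in $C^*_r\Gamma$.

\begin{definition}\label{def tempered}
A \emph{smooth subalgebra} of $C^*_r\Gamma$ is an inverse closed Banach algebra $\cB\subset C^*_r\Gamma$, with continuous inclusion, that contains $\C\Gamma$ as a dense subalgebra. A conjugacy class $C$ is \emph{tempered} if there is a smooth subalgebra $\cB$ such that for all $a\in\cB$,
\[
\sum_{h\in C}|a(h)|\leq c\|a\|_{\cB}.
\]
\end{definition}

An element of a smooth subalgebra $\cB$ has the same spectrum in $\cB$ and in $C^*_r\Gamma$, so $\cB$ is closed under holomorphic functional calculus. Furthermore, $M_n(\cB)$ is inverse closed in $M_n(C^*_r\Gamma)$ for all $n$ \cite{Schweitzer}, and $K_0(\cB)=K_0(C^*_r\Gamma)$ \cite[Appendix]{Bost}. The density condition can always be arranged.

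\begin{lemma}\label{lem closure}
Suppose that $\cB'\supset\C\Gamma$ has all the properties of a smooth subalgebra, except possibly density of $\C\Gamma$. Then the closure $\cB$ of $\C\Gamma$ in $\cB'$ is a smooth subalgebra.
\end{lemma}
\begin{proof}
Let $a\in\cB$ be invertible in $C^*_r\Gamma$. Choose $b\in\C\Gamma$ with $\|1-ab\|<1$. The spectral radius of $1-ab$ in $\cB'$ is less than $1$. So the series $a^{-1}=b\sum_{n\geq0}(1-ab)^n$ converges in $\cB$.
\end{proof}

If $C$ is tempered, then $\tau_C$ is a continuous trace on $\cB$, and induces a map
\[
\tau_C\colon K_0(C^*_r\Gamma)\to\C .
\]
Applying Lemma \ref{lem closure} to the intersection of two choices of $\cB$, we see that this map is independent of the choice.

\begin{remark}
Choose an algebra $\cB$ for each of the countably many tempered classes. By the proof of Lemma \ref{lem closure}, the closure of $\C\Gamma$ in their intersection is a holomorphically closed Fr\'echet algebra. All tempered orbital sums are continuous on it.
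\end{remark}

\subsection{Commutators}

For a function $\varphi\colon\Gamma\to\R$ and a matrix $T$, set
\[
(\partial_\varphi T)(x,y):=(\varphi(x)-\varphi(y))T(x,y).
\]
Let $\Phi$ be a finite set of functions $\varphi$ such that $\sup_x|\varphi(x)-\varphi(xh)|<\infty$ for all $h\in\Gamma$. For an integer $q\geq1$, let $\cS(\Phi,q)$ be the space of $a\in C^*_r\Gamma$ for which
\[
\|a\|_{\cS}:=\|a\|+\sum_{\varphi\in\Phi}\sum_{j=1}^q\frac{1}{j!}\|\partial_\varphi^ja\|
\]
is finite. The following fact is standard.

\begin{lemma}\label{lem S}
The space $\cS(\Phi,q)$ is an inverse closed Banach $*$-algebra containing $\C\Gamma$.
\end{lemma}
\begin{proof}
For a bounded operator $T$, set $T_t:=e^{it\varphi}Te^{-it\varphi}$. The matrix $\partial_\varphi T$ is bounded precisely if $t\mapsto T_t$ is Lipschitz, and then $T_t-T=i\int_0^t(\partial_\varphi T)_s\,ds$ strongly. So this property passes to products and inverses, the Leibniz rule holds, and $\partial_\varphi(T^{-1})=-T^{-1}(\partial_\varphi T)T^{-1}$. By induction, $\cS(\Phi,q)$ is an inverse closed normed algebra. Completeness, invariance under adjoints and the inclusion of $\C\Gamma$ can be read off from matrix entries.
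\end{proof}

\subsection{Acylindrical actions}

Let $(Y,d)$ be a geodesic metric space, and $\delta>0$. Then $Y$ is \emph{$\delta$-hyperbolic} if for all $y,z,y',z'\in Y$, the two largest of the numbers
\begin{equation}\label{eq four}
d(y,z)+d(y',z'),\qquad d(y,y')+d(z,z'),\qquad d(y,z')+d(z,y')
\end{equation}
differ by at most $2\delta$. In terms of the Gromov product $(y|z)_o:=\frac12(d(o,y)+d(o,z)-d(y,z))$, this says that $(y|z)_o\geq\min\{(y|y')_o,(y'|z)_o\}-\delta$ for any four points.

An isometric action by $\Gamma$ on $Y$ is \emph{acylindrical} if for every $\varepsilon>0$ there are $R,N\geq1$ with the following property: for any two points at distance at least $R$, at most $N$ elements of $\Gamma$ move both by at most $\varepsilon$. Fix $o\in Y$, and set $\ell(h):=d(o,ho)$. The \emph{translation length} of $g\in\Gamma$ is $\lim_{n\to\infty}\ell(g^n)/n$. If it is positive, then $g$ is \emph{loxodromic}. In that case, $n\mapsto g^no$ is a quasi-geodesic, so $(g^no|g^mo)_o\to\infty$ as $n,m\to\infty$, and as $n,m\to-\infty$.

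\section{Long conjugacy classes}\label{sec long}

Suppose that $\Gamma$ acts acylindrically on a $\delta$-hyperbolic geodesic space $Y$. Let $R$ and $N$ be acylindricity constants for $\varepsilon=12\delta+1$.

\begin{theorem}\label{thm long}
Let $g\in\Gamma$ have translation length $L\geq13(R+12\delta)$, and let $C$ be its conjugacy class.
\begin{itemize}
\item[(a)] The class $C$ is tempered.
\item[(b)] The map $\tau_C\colon K_0(C^*_r\Gamma)\to\C$ is zero.
\end{itemize}
\end{theorem}

Fix such an element $g$. We start with a coordinate along its axis.

\begin{lemma}\label{lem f}
There is a $1$-Lipschitz function $f\colon Y\to\R$, with $f(gy)=f(y)+L$ for all $y$, that has the following property. Let $s\in\R$. For $j=1,2$, let $m_j$ be a point on a geodesic from $y_j$ to $z_j$, and suppose that
\[
f(y_j)\leq s-6\delta,\qquad f(m_j)=s,\qquad f(z_j)\geq s+6\delta .
\]
Then $d(m_1,m_2)\leq12\delta$.
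\end{lemma}
\begin{proof}
For $n\geq1$, set
\[
\alpha_n(y):=d(y,g^{-n}o)-\ell(g^n),\quad \beta_n(y):=d(y,g^{n}o)-\ell(g^n),\quad f_n:=\tfrac12(\alpha_n-\beta_n).
\]
These functions are $1$-Lipschitz and vanish at $o$. Let $\LIM$ be the limit of Ces\`aro means along a free ultrafilter, and set $f:=\LIM_nf_n$. We have
\[
\begin{split}
\alpha_n(gy)&=\alpha_{n+1}(y)+\ell(g^{n+1})-\ell(g^n);\\
\beta_{n+1}(gy)&=\beta_{n}(y)-\ell(g^{n+1})+\ell(g^{n}).
\end{split}
\]
Since $\LIM$ is shift invariant and $\LIM_n(\ell(g^{n+1})-\ell(g^n))=L$, it follows that $f(gy)=f(y)+L$.

Fix $y$, and consider the sums \eqref{eq four} for the points $y,o,g^no,g^mo$. If $n$ and $m$ are large, then $(g^no|g^mo)_o>d(y,o)$, so $d(y,o)+d(g^no,g^mo)$ is the smallest sum. Hence $|\beta_n(y)-\beta_m(y)|\leq2\delta$. The same is true for $\alpha_n$. So for every $y$ and all large $n$,
\begin{equation}\label{eq fn}
|f_n(y)-f(y)|\leq2\delta .
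\end{equation}

Fix $n$ such that \eqref{eq fn} holds at the six points $y_j,m_j,z_j$. Set $r(y):=(g^{-n}o|g^no)_y$. After subtracting $d(g^{-n}o,g^no)$, the sums \eqref{eq four} for $y,z,g^{-n}o,g^no$ become $d(y,z)$ and $r(y)+r(z)\pm(f_n(y)-f_n(z))$. Therefore,
\begin{equation}\label{eq upper}
d(y,z)\leq r(y)+r(z)+|f_n(y)-f_n(z)|+2\delta ,
\end{equation}
and if $|f_n(y)-f_n(z)|>\delta$, then also
\begin{equation}\label{eq lower}
d(y,z)\geq r(y)+r(z)+|f_n(y)-f_n(z)|-2\delta .
\end{equation}
By \eqref{eq fn}, both $f_n(m_j)-f_n(y_j)$ and $f_n(z_j)-f_n(m_j)$ are at least $2\delta$. In the equality $d(y_j,z_j)=d(y_j,m_j)+d(m_j,z_j)$, apply \eqref{eq upper} on the left and \eqref{eq lower} on the right. This gives $r(m_j)\leq3\delta$. Since $|f_n(m_1)-f_n(m_2)|\leq4\delta$, the claim follows from \eqref{eq upper}.
\end{proof}

Define $k\colon\Gamma\to\Z$ by
\[
k(x):=\lfloor 13f(xo)/L\rfloor .
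\]
Then $k(gx)=k(x)+13$ and $|k(x)-k(xh)|\leq13\ell(h)/L+1$. We call the level sets of $k$ \emph{slabs}. Let $P_i$ be the projection onto $\ell^2(k^{-1}(i))$, and define $P_{<i}$, $P_{\geq i}$ and so on in the same way. Note that $\lambda_gP_i=P_{i+13}\lambda_g$.

\begin{lemma}\label{lem count}
For all $i\in\Z$ and $h\in\Gamma$,
\[
\#\{x\in\Gamma: k(x)<i<k(xh)\}\leq N(1+\ell(h))^2 .
\]
\end{lemma}
\begin{proof}
Let $X$ be the set on the left. Let $\sigma\colon[0,\ell(h)]\to Y$ be a geodesic from $o$ to $ho$, and set $s:=iL/13$. If $x\in X$, then $f(xo)<s$ and $f(xho)\geq s+R+12\delta$. So there are $u_x,v_x\in[0,\ell(h)]$ such that
\[
f(x\sigma(u_x))=s+6\delta,\qquad f(x\sigma(v_x))=s+6\delta+R .
\]
Suppose that $x,x'\in X$ satisfy $\lfloor u_x\rfloor=\lfloor u_{x'}\rfloor$ and $\lfloor v_x\rfloor=\lfloor v_{x'}\rfloor$. By Lemma \ref{lem f},
\[
d(x\sigma(u_x),x'\sigma(u_x))\leq d(x\sigma(u_x),x'\sigma(u_{x'}))+1\leq12\delta+1,
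\]
and likewise for $v_x$. So $x^{-1}x'$ moves both $\sigma(u_x)$ and $\sigma(v_x)$ by at most $12\delta+1$. These points are at distance at least $R$, because $f$ is $1$-Lipschitz. Hence the fibres of $x\mapsto(\lfloor u_x\rfloor,\lfloor v_x\rfloor)$ have at most $N$ elements. This map takes at most $(1+\ell(h))^2$ values.
\end{proof}

Set $\cS:=\cS(\{\ell,k\},3)$ and $W_i:=P_{i-1}+P_i$.

\begin{lemma}\label{lem HS}
Let $i\in\Z$.
\begin{itemize}
\item[(a)] For all $a\in\cS$, we have $\|P_{<i}aP_{>i}\|_2\leq\sqrt N\|a\|_{\cS}$.
\item[(b)] For all $a\in\C\Gamma$, the operator $[P_{\geq i},a]-W_i[P_{\geq i},a]W_i$ has finite rank.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem count},
\begin{equation}\label{eq HS}
\|P_{<i}aP_{>i}\|_2^2\leq N\sum_{h\in\Gamma}(1+\ell(h))^2|a(h)|^2 .
\end{equation}
The numbers $(1+\ell(h))a(h)$ form the row of $a-\partial_\ell a$ at the identity $e$. This implies (a).

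An entry $(x,y)$ of the operator in (b) can only be nonzero if $a(x^{-1}y)\neq0$, and $i-1$ or $i$ lies strictly between $k(x)$ and $k(y)$. By Lemma \ref{lem count}, applied to $h=x^{-1}y$ and to its inverse, there are finitely many such entries.
\end{proof}

The next step turns the Hilbert--Schmidt estimate into a trace class estimate.

\begin{proposition}\label{prop algebra}
There is a smooth subalgebra $\cB\subset\cS$ such that for all $a\in\cB$, and all $i,j\in\Z$ with $j-i\geq5$,
\[
\|P_iaP_j\|_1\leq N\|a\|_{\cB}.
\]
\end{proposition}
\begin{proof}
Let $\cI_i$ be the space of operators of the form
\[
T=S+\sum_{n=1}^\infty b_nW_iT_nW_ib_n',
\qquad\text{where }\ \|S\|_1+\sum_{n=1}^\infty\|b_n\|_{\cS}\|T_n\|\|b_n'\|_{\cS}<\infty .
\]
Here $b_n,b_n'\in\cS$, and $S$ and $T_n$ are operators on $\ell^2(\Gamma)$. Let $\|T\|_{\cI_i}$ be the infimum of the quantity on the right over all such expressions for $T$. It dominates the operator norm, and absolutely convergent series converge in $\cI_i$. So $\cI_i$ is a Banach space. It is a contractive $\cS$-bimodule.

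Let $\cB'$ be the space of $a\in\cS$ such that $[P_{\geq i},a]\in\cI_i$ for $i=0,\ldots,12$, with the norm
\[
\|a\|_{\cB}:=\|a\|_{\cS}+\sum_{i=0}^{12}\|[P_{\geq i},a]\|_{\cI_i}.
\]
By the Leibniz rule, this is a Banach algebra. It contains $\C\Gamma$ by Lemma \ref{lem HS}(b). If $a\in\cB'$ is invertible in $C^*_r\Gamma$, then $a^{-1}\in\cS$ by Lemma \ref{lem S}, and
\[
[P_{\geq i},a^{-1}]=-a^{-1}[P_{\geq i},a]a^{-1}\in\cI_i .
\]
So $\cB'$ is inverse closed. Let $\cB$ be the smooth subalgebra given by Lemma \ref{lem closure}.

For $b,b'\in\cS$, Lemma \ref{lem HS}(a) at the slabs $i-2$ and $i+1$ gives
\[
\|P_{\leq i-3}bW_i\|_2\leq\sqrt N\|b\|_{\cS},\qquad\|W_ib'P_{\geq i+2}\|_2\leq\sqrt N\|b'\|_{\cS}.
\]
Hence $\|P_{\leq i-3}TP_{\geq i+2}\|_1\leq N\|T\|_{\cI_i}$ for all $T\in\cI_i$. Now
\begin{equation}\label{eq corner}
P_{\leq i-3}aP_{\geq i+2}=-P_{\leq i-3}[P_{\geq i},a]P_{\geq i+2}.
\end{equation}
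So for $a\in\cB$ and $0\leq i\leq12$, the left hand side has trace norm at most $N\|a\|_{\cB}$. Conjugation by powers of $\lambda_g$ extends this to all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm long}]
(a) The set $F:=\{x:0\leq k(x)\leq12\}$ is a fundamental domain for left multiplication by $\langle g\rangle$. So the map $x\mapsto x^{-1}gx$ sends $F$ onto $C$, and all its fibres have cardinality $\nu:=[Z_\Gamma(g):\langle g\rangle]$. By \eqref{eq diag} and Proposition \ref{prop algebra}, we have for all $a\in\cB$,
\begin{equation}\label{eq orbital}
\nu\sum_{h\in C}|a(h)|=\sum_{x\in F}|a(x,gx)|\leq\sum_{i=0}^{12}\|P_iaP_{i+13}\|_1\leq13N\|a\|_{\cB}.
\end{equation}
So $C$ is tempered. Taking $a=g$, we also see that $\nu$ is finite.

(b) The argument is a form of the usual proof that derivations act trivially on $K$-theory pairings. Let $p\in M_n(\cB)$ be an idempotent, and write $p_{i,j}:=P_ipP_j$. Since $P_i(\partial_k^3p)P_j=(i-j)^3p_{i,j}$, we have
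\begin{equation}\label{eq blocks}
\|p_{i,j}\|\leq c(1+|i-j|)^{-3}\ \text{ for all $i,j$},\qquad\|p_{i,j}\|_1\leq c\ \text{ if $j-i\geq5$}.
\end{equation}
For integers $u,v,w$ with $u+v+w=13$, define
\[
\begin{split}
T(u,v,w)&:=\sum_{i=0}^{12}\Tr(p_{i,i+u}\,p_{i+u,i+u+v}\,p_{i+u+v,i+13}\,\lambda_g);\\
Q(u)&:=\sum_{i=0}^{12}\Tr(p_{i,i+u}\,p_{i+u,i+13}\,\lambda_g);\\
t&:=\sum_{i=0}^{12}\Tr(p_{i,i+13}\,\lambda_g)=\nu\,\tau_C([p]).
\end{split}
\]
One of $u,v,w$ is at least $5$, and so is one of $u$ and $13-u$. Hence each product has a trace class factor. Estimate that factor in the trace norm, and the others in the operator norm. By \eqref{eq blocks},
\[
\sum_{u+v+w=13}(|u|+|v|+|w|)\,|T(u,v,w)|<\infty .
\]
The summands defining $T$ and $Q$ are $13$-periodic in $i$, and $\lambda_gp_{i,j}=p_{i+13,j+13}\lambda_g$. So cyclicity of the trace gives
\begin{equation}\label{eq cyclic}
T(u,v,w)=T(v,w,u),\qquad Q(u)=Q(13-u).
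\end{equation}

Because $p^2=p$, we have $\sum_jp_{i,j}p_{j,l}=p_{i,l}$ in the operator norm. If $l-i\geq9$, then $j-i\geq5$ or $l-j\geq5$ for each $j$, so the series converges in the trace norm by \eqref{eq blocks}. It follows that
\[
\sum_{v}T(u,v,13-u-v)=Q(u),\qquad\sum_uQ(u)=t .
\]
(For the first equality, use that $p_{i,i+u}$ is of trace class if $u\geq5$, and that $13-u\geq9$ otherwise.) Together with \eqref{eq cyclic}, this implies that
\[
\frac{13}{3}t=\sum_{u+v+w=13}u\,T(u,v,w)=\sum_uu\,Q(u)=\frac{13}{2}t .
\]
Hence $t=0$.
\end{proof}

\section{Consequences}

\subsection{WPD elements and random elements}

A loxodromic element $g$ for an action on a hyperbolic space is \emph{WPD} \cite{BFuj} if for every point $y$ and every $\varepsilon>0$, there is an $n$ such that only finitely many elements of $\Gamma$ move both $y$ and $g^ny$ by at most $\varepsilon$. For example, fully irreducible elements of $\Out(F_n)$, for $n\geq3$, are WPD on the free factor complex \cite{BFeighn}.

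\begin{corollary}\label{cor WPD}
\begin{itemize}
\item[(a)] If $g$ is a loxodromic WPD element, then the conclusions of Theorem \ref{thm long} hold for all but finitely many powers of $g$.
\item[(b)] Let $\Gamma$ be acylindrically hyperbolic, and let $(w_n)$ be a random walk whose steps generate $\Gamma$ as a semigroup. Then these conclusions hold for $w_n$ with probability tending to $1$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem 1.4 in \cite{Osin}, the element $g$ in (a) is loxodromic for some acylindrical action on a hyperbolic space. The translation length of $g^n$ is $|n|$ times that of $g$.

In (b), the group has a non-elementary acylindrical action on a hyperbolic Cayley graph \cite[Theorem 1.2]{Osin}. The translation length of $w_n$ tends to infinity in probability, by Theorem 1.4 in \cite{MT}.
\end{proof}

\subsection{Random walks}

\begin{corollary}\label{cor walk}
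Let $C$ be a tempered class. Let $\mu$ be a finitely supported probability measure on $\Gamma$, with spectral radius $r(\mu)$ on $\ell^2(\Gamma)$. Then for all $x\in\Gamma$,
\[
\limsup_{n\to\infty}\mu^{*n}(Cx)^{1/n}\leq r(\mu).
\]
\end{corollary}
\begin{proof}
We have $\mu^{*n}(Cx)=\tau_C(\mu^{*n}x^{-1})\leq c\|\mu^{*n}\|_{\cB}$, and the spectral radius of $\mu$ in $\cB$ is $r(\mu)$.
\end{proof}

\subsection{Delocalised eta invariants}

Let $\widetilde M\to M$ be a connected normal cover of a closed Riemannian manifold, with deck group $\Gamma$. Let $|\cdot|$ be a word length on $\Gamma$. Let $D$ be the lift to $\widetilde M$ of a self-adjoint Dirac-type operator on $M$. A relatively compact fundamental domain $U\subset\widetilde M$ identifies the space of $L^2$-sections over $\widetilde M$ with $\ell^2(\Gamma)\otimes V$, where $V$ is the space of $L^2$-sections over $U$. A $\Gamma$-invariant operator $A$ then has blocks $A(x^{-1}y)$, which are operators on $V$. For $A=D^je^{-tD^2}$, with Schwartz kernel $\kappa_A$, set
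\[
\Tr_C(A):=\sum_{h\in C}\Tr(A(h))=\sum_{h\in C}\int_U\tr\bigl(\kappa_A(m,hm)h\bigr)\,dm .
\]
For $C\neq\{e\}$, Lott's \emph{delocalised eta invariant} \cite{Lott} is
\begin{equation}\label{eq eta}
\eta_C(D):=\frac1{\sqrt\pi}\int_0^\infty\Tr_C(De^{-tD^2})\,\frac{dt}{\sqrt t}.
\end{equation}

We use the standard Gaussian estimate \cite{CGT}: for $j\in\{0,1\}$ and $0<t\leq2$, the kernel of $D^je^{-tD^2}$ at two points at distance $r$ is bounded by $ct^{-c}e^{-r^2/(ct)}$. An element $h\neq e$ moves every point of $U$ by at least $|h|/c$. So \eqref{eq eta} always converges absolutely near $t=0$. Writing $A=D^je^{-sD^2}$ as a product of two operators of the same kind, whose blocks have Hilbert--Schmidt norms with Gaussian decay, we also find that for every $K>0$,
\begin{equation}\label{eq gauss}
\sum_{h\in\Gamma}e^{K|h|}\|A(h)\|_1\leq c_K\qquad\text{for $j\in\{0,1\}$ and $1\leq s\leq2$.}
\end{equation}

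\begin{corollary}\label{cor eta}
Let $C$ be a tempered class, and let $\sigma$ be the infimum of the spectrum of $D^2$. For $j\in\{0,1\}$ and all $\varepsilon>0$,
\[
\Tr_C(D^je^{-tD^2})=O(e^{-(\sigma-\varepsilon)t})\qquad\text{as $t\to\infty$.}
\]
In particular, if $C\neq\{e\}$ and $D$ is invertible, then \eqref{eq eta} converges absolutely.
\end{corollary}
\begin{proof}
Let $\cB$ be as in Definition \ref{def tempered}. Let $\cB_V$ be its projective tensor product with the algebra of trace class operators on $V$. Then $\tau_C\otimes\Tr$ is continuous on $\cB_V$. The norms $\|h\|_{\cB}$ grow at most exponentially in $|h|$. So the operators in \eqref{eq gauss} define a bounded subset of $\cB_V$. Let $b\in\cB_V$ correspond to $e^{-D^2}$. Since
\[
D^je^{-tD^2}=D^je^{-sD^2}(e^{-D^2})^{\lfloor t\rfloor-1},\qquad\text{with $1\leq s<2$},
\]
it is enough to show that $b$ has spectral radius at most $e^{-\sigma}$.

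Let $z\in\C$ with $|z|<e^{\sigma}$. Choose a finite rank projection $\Pi$ on $V$ such that $b_1:=zb(1-\Pi)$ has norm less than $1$ in $\cB_V$. In the unitisation of $\cB_V$,
\[
1-zb=(1-b_1)(1-b_2\Pi),\qquad b_2:=(1-b_1)^{-1}zb .
\]
In any unital algebra, $1-b_2\Pi$ is invertible precisely if $1-\Pi b_2\Pi$ is. As $1-zb$ is invertible as an operator, so is $1-\Pi b_2\Pi$. But $\Pi b_2\Pi$ is a finite matrix over $\cB$, and matrix algebras over $\cB$ are inverse closed. Hence $1-zb$ is invertible in the unitisation of $\cB_V$.
\end{proof}

For long classes, the estimates in Section \ref{sec long} also apply when there is no gap.

\begin{proposition}\label{prop no gap}
Let $C$ be as in Theorem \ref{thm long}. Suppose that $\Tr_{\{e\}}(e^{-tD^2})=O(t^{-\alpha})$ as $t\to\infty$, for some $\alpha>4$. Then for $j\in\{0,1\}$,
\[
\Tr_C(D^je^{-tD^2})=O(t^{1-\alpha/2}),
\]
and \eqref{eq eta} converges absolutely.
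\end{proposition}
\begin{proof}
Set $n:=\lfloor t\rfloor$. Write $D^je^{-tD^2}=A_1\cdots A_n$, with $A_1$ as in \eqref{eq gauss} and all other factors equal to $e^{-D^2}$. Let $A$ be a product of $m\geq1$ consecutive factors. Then $A^*A\leq e^{-mD^2}$, so $\sum_h\|A(h)\|_2^2\leq cm^{-\alpha}$. By \eqref{eq gauss}, also $\sum_he^{|h|}\|A(h)\|_1\leq c^m$. We have $\ell(h)\leq c|h|$. Splitting the sum at $|h|=Km$, for a large constant $K$, we obtain
\begin{equation}\label{eq weighted}
\Bigl(\sum_{h\in\Gamma}(1+\ell(h))^2\|A(h)\|_2^2\Bigr)^{1/2}\leq cm^{1-\alpha/2}.
\end{equation}

By \eqref{eq corner} and the Leibniz rule, $P_{\leq i-3}A_1\cdots A_nP_{\geq i+2}$ is the sum over $r$ of
\begin{equation}\label{eq term}
-P_{\leq i-3}A'[P_{\geq i},A_r]A''P_{\geq i+2},
\end{equation}
where $A':=A_1\cdots A_{r-1}$ and $A'':=A_{r+1}\cdots A_n$. Write $[P_{\geq i},A_r]=W_i[P_{\geq i},A_r]W_i+S_r$. The first term contributes zero to \eqref{eq term} if $r=1$ or $r=n$. Otherwise, we bound the Hilbert--Schmidt norms of $P_{\leq i-3}A'W_i$ and $W_iA''P_{\geq i+2}$ by \eqref{eq weighted} and the block version of \eqref{eq HS}. As for $S_r$, the sum of the trace norms of all its blocks is at most $c$, by \eqref{eq gauss}, Lemma \ref{lem count} and the proof of Lemma \ref{lem HS}(b). Each of these blocks is multiplied by one block column of $A'$ and one block row of $A''$. Their operator norms are bounded by \eqref{eq weighted}, or by $1$ for an empty product.

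So \eqref{eq term} has trace norm at most $c\,r^{1-\alpha/2}(n-r+1)^{1-\alpha/2}$. As $\alpha>4$, the sum over $r$ is $O(n^{1-\alpha/2})$. The claim now follows as in \eqref{eq orbital}.
\end{proof}

\subsection{Example: a short class that is not tempered}\label{sec example}

Let $n\geq665$ be odd, and let $B$ be the free Burnside group of exponent $n$ on two generators. It is not amenable \cite{Adyan}. Set $H:=B^n$, and consider the HNN extension
\[
\Gamma:=\bigl\langle H,t \bigm| t(b_1,\ldots,b_{n-1},e)t^{-1}=(e,b_1,\ldots,b_{n-1})\bigr\rangle .
\]
The element $t$ translates a line in the Bass--Serre tree by one edge. By induction on $j\leq n$, the group $H\cap tHt^{-1}\cap\cdots\cap t^jHt^{-j}$ consists of the elements of $H$ whose first $j$ coordinates are trivial. So segments of length $n$ of this line have trivial pointwise stabilisers. An element that moves two distant points of the line by at most $\varepsilon$ agrees, on a long middle segment, with $t^j$ for some $|j|\leq\varepsilon$. It therefore equals $t^j$. Hence $t$ is WPD, and is loxodromic for an acylindrical action \cite[Theorem 1.4]{Osin}.

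Let $b\in B$, and set $v:=(b,b^2,\ldots,b^{n-1},e)$. Since $b^n=e$,
\[
vtv^{-1}=(b,b,\ldots,b)\,t .
\]
So if $C$ is the class of $t$, then $Ct^{-1}$ contains the diagonal copy of $B$. Let $\mu$ be the step distribution of the simple random walk on that subgroup. Then $\mu^{*m}(Ct^{-1})=1$ for all $m$, whereas $r(\mu)<1$ by Kesten's theorem \cite{Kesten}. By Corollary \ref{cor walk}, the class $C$ is not tempered.

This shows that Theorem \ref{thm long}(a) does not extend to all loxodromic elements. It does not extend to elliptic elements either: the same argument applies to the class of $t$ in $\Gamma*\Z$, which acts acylindrically on its Bass--Serre tree.

\section{Relatively hyperbolic groups}\label{sec rel}

The results of Section \ref{sec long} are not used here. Let $\Gamma$ be finitely generated, and hyperbolic relative to infinite, finitely generated subgroups $H_1,\ldots,H_r$. We allow $r=0$. Fix a finite symmetric generating set $S$ that contains generating sets of all the $H_j$, with word length $|\cdot|$. A subset $\Sigma\subset\Gamma$ has \emph{polynomial growth} if $\#\{h\in\Sigma:|h|\leq n\}$ is bounded by a polynomial in $n$.

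\subsection{The result}

\begin{theorem}\label{thm rel}
Let $C\subset\Gamma$ be a conjugacy class such that $C\cap H_j$ has polynomial growth for all $j$. Then $C$ is tempered.
\end{theorem}

Peripheral subgroups are undistorted \cite{OsinRel}. So if they are virtually nilpotent, then every class is tempered. By Corollary \ref{cor eta}, all delocalised eta invariants of invertible Dirac operators then converge. For arbitrary peripheral subgroups, the theorem detects classes in $K$-theory.

\begin{corollary}
Let $C_1,\ldots,C_m$ be distinct classes of elements of finite order, each as in Theorem \ref{thm rel}. Then the maps $\tau_{C_1},\ldots,\tau_{C_m}$ on $K_0(C^*_r\Gamma)$ are linearly independent.
\end{corollary}
\begin{proof}
Let $g_j\in C_j$ have spectral decomposition $g_j=\sum_\zeta\zeta p_{j,\zeta}$ in $\C\langle g_j\rangle$. The value of $\tau_{C_i}$ on $\sum_\zeta[p_{j,\zeta}]\otimes\zeta\in K_0(C^*_r\Gamma)\otimes\C$ is $\tau_{C_i}(g_j)$. This is $1$ if $i=j$, and $0$ otherwise.
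\end{proof}

\subsection{The Floyd metric}

Let $Y$ be the cusped graph of Groves and Manning \cite{GM}. It is obtained from the Cayley graph $Y_0$ of $\Gamma$ by attaching a combinatorial horoball to every coset $xH_j$. It is locally finite and $\delta$-hyperbolic for some $\delta$, and $\Gamma$ acts on it. The components of $Y\setminus Y_0$ correspond equivariantly to the cosets $xH_j$, and the frontier of a component is the corresponding coset. Below, $d$ and Gromov products refer to $Y$.

For $0<\theta<1$, give the edge $\{x,y\}$ of $Y_0$ the length $\theta^{\min(|x|,|y|)}$. The resulting path metric $\rho$ on $\Gamma$ is the \emph{Floyd metric} \cite{Floyd}. Its completion is compact. We use the Map Theorem of \cite{Gerasimov}.

\begin{theorem}[Gerasimov]\label{thm Gerasimov}
There is a $\theta\in(0,1)$ such that the inclusion $\Gamma\to Y$ extends to a continuous map from the completion of $(\Gamma,\rho)$ to the Gromov compactification of $Y$.
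\end{theorem}

Fix such a $\theta$.

\begin{lemma}\label{lem normal form}
Let $C\neq\{e\}$ be a conjugacy class. There are $\varepsilon>0$ and a finite set $E\subset C$ such that every element of $C$ has the form $u^{-1}hu$, with
\[
h\in\Sigma:=E\cup\bigcup_{j=1}^r(C\cap H_j)\qquad\text{and}\qquad\rho(u,hu)\geq\varepsilon .
\]
\end{lemma}
\begin{proof}
Fix $g\in C$, and set $\kappa:=d(e,g)$ and $K:=\kappa+6\delta$. Let $b\in C$. There is a vertex $z$ with $d(z,bz)=\kappa$. Let $m$ be the midpoint of a geodesic $\sigma$ in $Y$ from $e$ to $b$, of length $l$. Then
\[
(m|e)_b=(b^2|bm)_b=\frac l2,\qquad(e|z)_b\geq\frac{l-\kappa}2,\qquad(z|b^2)_b\geq\frac{l-\kappa}2 .
\]
By hyperbolicity, $(m|bm)_b\geq(l-\kappa)/2-3\delta$. So $d(m,bm)=l-2(m|bm)_b\leq K$.

Suppose first that $d(m,Y_0)\leq K$. Choose $x\in\Gamma$ with $d(x,m)\leq K+1$. Then $x^{-1}bx$ lies in the finite set $E:=\{h\in C:d(e,h)\leq3K+2\}$. In the other case, $m$ and $bm$ lie in the same component of $Y\setminus Y_0$, which is therefore preserved by $b$. The geodesic $\sigma$ meets the frontier of this component in a vertex $x$. Then $bxH_j=xH_j$ for some $j$, so $x^{-1}bx\in H_j$.

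In both cases, set $h:=x^{-1}bx\in\Sigma$ and $u:=x^{-1}$. Then $b=u^{-1}hu$, and $x^{-1}\sigma$ is a geodesic from $u$ to $hu$ that passes within $K+1$ of $e$. So $(u|hu)_e\leq K+1$, and $u\neq hu$.

It remains to see that $\rho(u,v)$ is bounded below on pairs $u\neq v$ with $(u|v)_e\leq K+1$. If not, then there are such pairs $(u_n,v_n)$ with both entries converging to one point of the Floyd completion. Points of $\Gamma$ are isolated, so $u_n$ and $v_n$ leave every finite set. By Theorem \ref{thm Gerasimov}, they converge to one point of the Gromov boundary of $Y$. Then $(u_n|v_n)_e\to\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm rel}}

The class $\{e\}$ is tempered, with $\cB=C^*_r\Gamma$. So let $C\neq\{e\}$, and let $\varepsilon$ and $\Sigma$ be as in Lemma \ref{lem normal form}. Set $w(x):=1+|x|$; we also write $w$ for multiplication by this function. Since $\Sigma$ has polynomial growth, there is an integer $q\geq1$ with $\sum_{h\in\Sigma}w(h)^{-q}<\infty$. Choose an integer $p\geq1$ with $\theta^p\,\#S<1$.

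Cover $\Gamma$ by finitely many nonempty sets $U$ of $\rho$-diameter at most $\varepsilon/2$. Let $\Phi$ be the finite set of functions $x\mapsto\min\{1,2\rho(x,U)/\varepsilon\}$. They are Lipschitz for $\rho$. If $\rho(u,v)\geq\varepsilon$, then $\varphi(u)=0$ and $\varphi(v)=1$ for some $\varphi\in\Phi$.

For $1\leq j\leq p$, let $\cJ_j$ be the Banach space of operators $T$ on $\ell^2(\Gamma)$ for which
\[
\|T\|_{\cJ_j}:=\|w^qT\|_{p/j}+\|w^qT^*\|_{p/j}<\infty .
\]

\begin{lemma}\label{lem Floyd algebra}
There is a smooth subalgebra $\cB$ such that $\|\partial_\varphi^pa\|_{\cJ_p}\leq c\|a\|_{\cB}$ for all $a\in\cB$ and $\varphi\in\Phi$.
\end{lemma}
\begin{proof}
Set $\cS:=\cS(\{w\},q)$. For $a\in\cS$, the matrix
\[
w^qaw^{-q}=\sum_{i=0}^q\binom qi(\partial_w^ia)w^{-i}
\]
has norm at most $c\|a\|_{\cS}$. So each $\cJ_j$ is a Banach $\cS$-bimodule. By H\"older's inequality, multiplication $\cJ_i\times\cJ_j\to\cJ_{i+j}$ is bounded if $i+j\leq p$.

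Let $\cB'$ be the space of $a\in\cS$ such that $\partial_\varphi^ja\in\cJ_j$ for all $\varphi\in\Phi$ and $1\leq j\leq p$. The sum of the corresponding norms and $\|a\|_{\cS}$ is a complete norm. By the Leibniz rule, $\cB'$ is a Banach algebra for an equivalent norm. If $a\in\cB'$ is invertible in $C^*_r\Gamma$, then $a^{-1}\in\cS$, and
\[
\partial_\varphi^j(a^{-1})=-\sum_{i=1}^j\binom ji a^{-1}(\partial_\varphi^ia)\,\partial_\varphi^{j-i}(a^{-1}).
\]
By induction on $j$, this lies in $\cJ_j$. So $\cB'$ is inverse closed.

Let $h\in\Gamma$ and $\varphi\in\Phi$. Then $|\varphi(x)-\varphi(xh)|\leq c\,\theta^{|x|}$, with $c$ depending on $h$. So $w^q\partial_\varphi^jh$ is a diagonal operator with entries $O(w(x)^q\theta^{j|x|})$, times a unitary operator. These entries lie in $\ell^{p/j}(\Gamma)$, by the choice of $p$. The same is true for $h^{-1}$, so $\C\Gamma\subset\cB'$. Now apply Lemma \ref{lem closure}.
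\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rel}]
Let $\cB$ be as in Lemma \ref{lem Floyd algebra}, and let $a\in\cB$ and $h\in\Sigma$. If $\rho(u,hu)\geq\varepsilon$, then $|a(u^{-1}hu)|=|(\partial_\varphi^pa)(u,hu)|$ for some $\varphi\in\Phi$. Furthermore, $w(h)^q\leq2^q(w(u)^q+w(hu)^q)$ for all $u$. So by \eqref{eq diag},
\[
w(h)^q\sum_{u:\,\rho(u,hu)\geq\varepsilon}|a(u^{-1}hu)|\leq2^q\sum_{\varphi\in\Phi}\|\partial_\varphi^pa\|_{\cJ_p}\leq c\|a\|_{\cB},
\]
with $c$ independent of $h$. By Lemma \ref{lem normal form},
\[
\sum_{b\in C}|a(b)|\leq c\|a\|_{\cB}\sum_{h\in\Sigma}w(h)^{-q}.
\]
The last sum is finite, so $C$ is tempered.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adyan} S.~I. Adyan, Random walks on free periodic groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1139--1149.

\bibitem{BFeighn} M.~Bestvina and M.~Feighn, Hyperbolicity of the complex of free factors, \emph{Adv. Math.} 256 (2014), 104--155.

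\bibitem{BFuj} M.~Bestvina and K.~Fujiwara, Bounded cohomology of subgroups of mapping class groups, \emph{Geom. Topol.} 6 (2002), 69--89.

\bibitem{BB} P.~Blanc and J.-L. Brylinski, Cyclic homology and the Selberg principle, \emph{J. Funct. Anal.} 109 (1992), 289--330.

\bibitem{Bost} J.-B. Bost, Principe d'Oka, $K$-th\'eorie et syst\`emes dynamiques non commutatifs, \emph{Invent. Math.} 101 (1990), 261--333.

\bibitem{BMM} E.~I. Bunina, A.~Miasnikov and K.~Muliarchyk, The strong Atiyah conjecture for torsion-free subgroups of hyperbolic groups, arXiv:2612.29630.

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.

\bibitem{CWXY} X.~Chen, J.~Wang, Z.~Xie and G.~Yu, Delocalized eta invariants, cyclic cohomology and higher rho invariants, arXiv:1901.02378.

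\bibitem{Connes} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CM} A.~Connes and H.~Moscovici, Cyclic cohomology, the Novikov conjecture and hyperbolic groups, \emph{Topology} 29 (1990), 345--388.

\bibitem{EN} H.~Emerson and B.~Nica, $K$-homological finiteness and hyperbolic groups, \emph{J. Reine Angew. Math.} 745 (2018), 189--229.

\bibitem{Floyd} W.~J. Floyd, Group completions and limit sets of Kleinian groups, \emph{Invent. Math.} 57 (1980), 205--218.

\bibitem{Gerasimov} V.~Gerasimov, Floyd maps for relatively hyperbolic groups, \emph{Geom. Funct. Anal.} 22 (2012), 1361--1399.

\bibitem{GM} D.~Groves and J.~F. Manning, Dehn filling in relatively hyperbolic groups, \emph{Israel J. Math.} 168 (2008), 317--429.

\bibitem{HC} Harish-Chandra, Discrete series for semisimple Lie groups II, \emph{Acta Math.} 116 (1966), 1--111.

\bibitem{JV} P.~Julg and A.~Valette, Twisted coboundary operator on a tree and the Selberg principle, \emph{J. Operator Theory} 16 (1986), 285--304.

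\bibitem{Kesten} H.~Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{Lott} J.~Lott, Delocalized $L^2$-invariants, \emph{J. Funct. Anal.} 169 (1999), 1--31.

\bibitem{MT} J.~Maher and G.~Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} 742 (2018), 187--239.

\bibitem{OpenAI} OpenAI, An irrational-trace counterexample to reduced Baum--Connes, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{OsinRel} D.~Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006), no.~843.

\bibitem{Osin} D.~Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem{PS} P.~Piazza and T.~Schick, Groups with torsion, bordism and rho invariants, \emph{Pacific J. Math.} 232 (2007), 355--378.

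\bibitem{Puschnigg} M.~Puschnigg, New holomorphically closed subalgebras of $C^*$-algebras of hyperbolic groups, \emph{Geom. Funct. Anal.} 20 (2010), 243--259.

\bibitem{Schweitzer} L.~B. Schweitzer, A short proof that $M_n(A)$ is local if $A$ is local and Fr\'echet, \emph{Internat. J. Math.} 3 (1992), 581--589.

\bibitem{WW} B.-L. Wang and H.~Wang, Localized index and $L^2$-Lefschetz fixed-point formula for orbifolds, \emph{J. Differential Geom.} 102 (2016), 285--349.

\bibitem{XY} Z.~Xie and G.~Yu, Delocalized eta invariants, algebraicity, and $K$-theory of group $C^*$-algebras, \emph{Int. Math. Res. Not.} (2021), no.~15, 11731--11766.

\end{thebibliography}

\end{document}
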